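\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Isogeometric collocation at Greville points for multi-dimensional elliptic problems: stability, superconvergence and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study collocation at Greville points with tensor-product $C^{p-1}$ splines of degree $p$ for elliptic Dirichlet problems, and ask whether its one-dimensional convergence theory extends to higher dimensions. In two dimensions, we prove that the method is $H^2$ stable for all elliptic operators and all quasi-uniform knots if and only if $p=2$. For every $p\ge3$ it can diverge for the Poisson equation on a parallelogram. On uniform open knots, we prove stability on every regular NURBS patch for $p=3$, and for $p=4,5$ if the parametric lines meet the boundary at angles between $30^\circ$ and $150^\circ$. Under an explicit angle condition the stability results hold in any dimension. In all these stable cases the $H^2$ error is of order $p-1$. For even $p$, the $H^1$ error and the error of the Hessian at the collocation points are of order $p$.
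\end{abstract}

\vskip 5pt \noindent {\bf AMS:} 65N35, 65N12, 65N15, 65D07

\section{Introduction}

Isogeometric collocation seeks a smooth spline that satisfies a differential equation at as many points as there are unknowns. It was introduced by Auricchio, Beir\~ao da Veiga, Hughes, Reali and Sangalli \cite{ABHRS}, and it is widely used because its matrices are much cheaper to assemble than Galerkin matrices (see, e.g., \cite{Schillinger}). The standard points are the Greville abscissae. For splines of degree $p$, the observed order is $p-1$ in $H^2$, while in $H^1$ and $L^2$ it is $p-1$ for odd $p$ and $p$ for even $p$ \cite[Table 1]{MST}. Points with higher observed orders have also been found \cite{MST,BC}.

The theory is far less developed. The analysis in \cite{ABHRS} is one-dimensional. There the second derivatives of the trial functions form a spline space, and collocation is a compact perturbation of interpolation in that space. No such reduction exists in two dimensions. Among the multi-dimensional results, Arnold and Saranen \cite{AS} treated nodal collocation of odd degree for biperiodic problems. Modified cubic and quadratic schemes were analyzed in \cite{HVR,Christara}, mainly for operators of Helmholtz type on uniform grids. Bialecki \cite{Bialecki} treated general operators on a square, but for $C^1$ splines and Gauss points. For the Greville method itself, Lin, Hu and Xiong \cite{LHX} gave an abstract consistency framework, and Donatelli et al.\ \cite{Donatelli} determined the asymptotic distribution of the eigenvalues. Neither yields a bound for the inverse of the collocation matrix. To our knowledge, it has remained open whether the method is stable for Dirichlet problems on general patches in more than one dimension.

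In this paper we prove the following for two-dimensional problems:
1) for $p=2$ the method is stable on all quasi-uniform knots;
2) for every $p\ge3$ it is unstable on certain quasi-uniform simple knots, even with constant coefficients;
3) on uniform open knots it is stable for $p=3$, and for $p=4,5$ under an angle condition on the boundary;
4) in these stable cases it converges with the observed orders listed above.
Statements 1) and 2) settle the question on quasi-uniform knots for all degrees. Statement 2) holds in every dimension $d\ge2$, and so do the others under an angle condition. We do not decide the case of uniform knots with $p\ge6$.

Our approach comes from the work of Cao, Jia and Zhang \cite{CJZ} on $C^1$ elements in one dimension. They regard Gauss collocation as a Petrov--Galerkin method with quadrature, test with the second derivative of the trial function, and compare the solution with a projection defined through second derivatives. The Greville points are not the nodes of an accurate quadrature rule, so the quadrature error is not small and the discrete second derivative is not symmetric. The main new step is to choose weights for which the symmetric part of the error controls the skew part. This gives a discrete Miranda--Talenti inequality, which we use as in the theory of equations in nondivergence form (cf.\ \cite{Bialecki,SS}). The counterexample comes from knots for which the error has the wrong sign.

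Section 2 describes the method. Section 3 contains the one-dimensional estimates. Stability and superconvergence are proved in section 4, and instability in section 5. Two examples are given in section 6, and section 7 concludes.

We write $\|\cdot\|_{m,q,D}$ for the norm of $W^{m,q}(D)$, dropping $q$ if $q=2$ and $D$ if it is the whole domain. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the mesh size, and $A\sim B$ if both $A\lesssim B$ and $B\lesssim A$.

\section{Isogeometric collocation at Greville points}

Let $\Omega=(0,1)^d$, $d\ge2$, and consider
\begin{equation}\label{pde}
Lu:=-\sum_{i,j=1}^d a_{ij}\partial_i\partial_ju+\sum_{i=1}^db_i\partial_iu+cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
We assume that $(a_{ij})$ is symmetric, positive definite and continuous on $\bar\Omega$, that $b_i$ and $c$ are bounded and Riemann integrable, and that $L$ is injective on $H^2(\Omega)\cap H^1_0(\Omega)$.

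This includes the Poisson problem on a NURBS patch $\mathbf F(\Omega)$ with weight function $W>0$, whenever $\mathbf F$ is a $C^1$ diffeomorphism on $\bar\Omega$ and $W\in C^1(\bar\Omega)$. We call such a patch regular. Writing the physical solution as $(u/W)\circ\mathbf F^{-1}$ gives \eqref{pde} with $(a_{ij})=W^{-1}(D\mathbf F^TD\mathbf F)^{-1}$. For $d=2$, the ratio $a_{12}^2/(a_{11}a_{22})$ is the squared cosine of the angle between the parametric lines.

Fix $p\ge2$. In each direction take an open knot vector
\[
0=t_0=\dots=t_p<t_{p+1}<\dots<t_n<t_{n+1}=\dots=t_{n+p+1}=1
\]
with $N=n-p+1$ elements, B-splines $B_0,\dots,B_n$ and Greville points $\xi_j=(t_{j+1}+\dots+t_{j+p})/p$. The knots may differ between directions. The mesh is quasi-uniform: all element lengths in all directions are $\sim h$. Let $S=\operatorname{span}\{B_1,\dots,B_{n-1}\}$. Let $V_h$ be the tensor product of the spaces $S$, and let $X_h$ be the product of the sets $\{\xi_1,\dots,\xi_{n-1}\}$.

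{\bf Greville collocation method}: Find $u_h\in V_h$ such that
\begin{equation}\label{col}
Lu_h(\xi)=f(\xi),\qquad\forall\xi\in X_h .
\end{equation}

Given weights $w_j\sim h$, put $(v,z)_h=\sum_{j=1}^{n-1}w_jv(\xi_j)\overline{z(\xi_j)}$ and $\|v\|_h^2=(v,v)_h$. We use the same notation for the tensor-product rule on $\Omega$. For piecewise polynomials of bounded degree, $\|v\|_h\lesssim\|v\|_0$. The method is called \emph{stable} if, for all small $h$,
\begin{equation}\label{stab}
\|v\|_2\lesssim\|Lv\|_h,\qquad\forall v\in V_h .
\end{equation}
Neither the method nor its stability depends on the weights.

We shall need to cut off splines. For a fixed smooth function $\chi$ and a tensor-product spline $v=\sum_jc_jB_j$, with $j$ a multi-index, let $\chi\star v=\sum_j\chi(\xi_j)c_jB_j$. The following superapproximation property is standard.

\begin{lemma}\label{cut}
On every element $K$ and for $|\alpha|\le2$,
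\[
\|\partial^\alpha(\chi\star v)-\chi\partial^\alpha v\|_{0,\infty,K}\lesssim\|v\|_{1,\infty,K}.
\]
\end{lemma}
\begin{proof}
At $x\in K$ the difference equals $\sum_j(\chi(\xi_j)-\chi(x))c_j\partial^\alpha B_j(x)$. By local linear independence and quasi-uniformity, $|c_j-v(x)|\lesssim h\|v\|_{1,\infty,K}$ for the B-splines active on $K$. We may therefore replace $c_j$ by $v(x)$. The sum $\sum_j(\chi(\xi_j)-\chi(x))\partial^\alpha B_j(x)$ is bounded by Taylor's formula, since $\sum_j\ell(\xi_j)B_j=\ell$ for affine $\ell$.
\end{proof}

\section{Properties of the discrete inner product and the collocation projection}

This section is one-dimensional. Here and in section 4, either $p=2$, or $p\in\{3,4,5\}$ and the knots are uniform.

For $p=2$ the collocation points are the midpoints of the elements, and we take the element lengths as weights. For $p\ge3$ we rescale the interval to $[0,N]$, so that the knots are integers. The first $p-1$ points and their weights are listed below, and the same weights are used at the right end. The remaining points have unit spacing and are given unit weight.
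\[
\begin{array}{c|l|l}
p&\xi_1,\dots,\xi_{p-1}&w_1,\dots,w_{p-1}\\\hline
3&1/3,\ 1&1/2,\ 5/6\\
4&1/4,\ 3/4,\ 3/2&3/8,\ 5/8,\ 15/16\\
5&1/5,\ 3/5,\ 6/5,\ 2&1/4,\ 1/2,\ 7/10,\ 93/100
\end{array}
\]
We assume that $N$ is large and set
\[
\theta=1\ \text{ for }p=2,3,\qquad\theta=0.87\ \text{ for }p=4,5 .
\]
For complex-valued $v\in S$ define
\[
P(v)=-\re(v'',v)_h,\quad Q(v)=-\im(v'',v)_h,\quad G(v)=\|v'\|_h^2,\quad E=P-\theta G .
\]
With exact integration we would have $P=G$ and $Q=0$.

\begin{proposition}\label{key}
The following hold on $S$.
\begin{enumerate}
\item Coercivity: $\|v'\|_0^2\lesssim P(v)$.
\item Control of the skew part: there is a quadratic form $Z$ with a real symmetric matrix such that
\begin{equation}\label{Z}
|Q|\le E+Z,\qquad 0\le Z\le3E,\qquad 5Z\le2\theta G .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Phi=-\re(v''\bar v)-|v'|^2$ and $\Psi=-\im(v''\bar v)$.

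{\bf Case 1: $p=2$.} We have $\Phi=-(\re v'\bar v)'$ and $\Psi=-(\im v'\bar v)'$, so both functions have integral zero. On an element $K$ of length $h_K$, the function $\Psi$ is linear and $\Phi''=-3|v''|^2$ is constant. The error formula for the midpoint rule gives $Q=0$ and $E=\frac18\sum_Kh_K^3|v''|^2$. Since $\|v'\|_0^2=G+\frac1{12}\sum_Kh_K^3|v''|^2$, both claims hold with $Z=0$.

{\bf Case 2: $p=3$.} The functions
\[
F=\re\bigl(v'\bar v+\tfrac13v''\bar v'\bigr),\qquad\tilde F=\im\bigl(v'\bar v+\tfrac16v''\bar v'\bigr)
\]
are continuous. Expanding a cubic on $[k,k+1]$ shows that
\begin{align*}
\tfrac12\bigl(\Phi(k)+\Phi(k+1)\bigr)&=F(k)-F(k+1)+\tfrac1{24}\bigl(|v''(k)|^2+|v''(k+1)|^2\bigr),\\
\tfrac12\bigl(\Psi(k)+\Psi(k+1)\bigr)&=\tilde F(k)-\tilde F(k+1).
\end{align*}
Summing over $1\le k\le N-2$, we obtain
\begin{equation}\label{E3}
E=E_l+E_r+\frac1{12}\sum_{k=2}^{N-2}|v''(k)|^2,\qquad Q=Q_l+Q_r,
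\end{equation}
where
\[
E_l=\tfrac12\Phi(\tfrac13)+\tfrac13\Phi(1)+F(1)+\tfrac1{24}|v''(1)|^2,\qquad
Q_l=\tfrac12\Psi(\tfrac13)+\tfrac13\Psi(1)+\tilde F(1),
\]
and $E_r,Q_r$ are the same expressions for $v(N-\cdot)$. On $[0,1]$ write
\[
v=y_1x(x-1)(x-2)+y_2x+\tfrac12y_3x^2(x-2),\qquad z:=v'(\tfrac13)=\tfrac13y_1+y_2-\tfrac12y_3 .
\]
Substitution gives
\[
E_l=\tfrac{19}{54}|y_1|^2+\tfrac16|y_2|^2+\tfrac1{27}|y_3|^2,\qquad
Q_l=\im\bigl(y_1(-\tfrac13\bar y_2+\tfrac8{27}\bar y_3)\bigr)=\im(y_1\bar\ell),
\]
with $\ell=-\frac49z+\frac19y_2+\frac2{27}y_3$. By the Cauchy--Schwarz inequality,
\[
|\ell|^2\le\tfrac{98}{81}\bigl(\tfrac15|z|^2+\tfrac16|y_2|^2+\tfrac1{27}|y_3|^2\bigr),\qquad
|z|^2\le\bigl(\tfrac6{19}+6+\tfrac{27}4\bigr)E_l\le15E_l .
\]
Hence $|Q_l|\le\frac13|y_1|^2+\frac34|\ell|^2\le E_l+\frac15|z|^2$. Since $w_1=\frac12$, all of \eqref{Z} holds with
\[
Z=\tfrac15\bigl(|v'(\tfrac13)|^2+|v'(N-\tfrac13)|^2\bigr).
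\]
By \eqref{E3}, $P=E+G$ controls $v$ on the two end elements and $v',v''$ at all knots. This gives coercivity.

{\bf Case 3: $p=4,5$.} Let $C_j=\sum_{k\ge j}B_k$ and write $v=\sum_{j=1}^n\delta_jC_j$, so that $\sum_j\delta_j=0$. For $j\le p$ and $x\ge0$,
\[
C_j(x)=1-\sum_{k=1}^j\frac{(-1)^{j-k}(k-x)_+^p}{k^{p+1-j}(k-1)!\,(j-k)!}.
\]
Away from the right end, the later $C_j$ are integer translates of $C_p$. Put $s_{ij}=-(C_j'',C_i)_h$ for $j\le n/2$ and $s_{ij}=-(C_j'',C_i-1)_h$ for $j>n/2$. Then $-(v'',v)_h=\sum s_{ij}\bar\delta_i\delta_j$, and so
\[
E(v)-Q(v)=\sum_{i,j}H_{ij}\bar\delta_i\delta_j,\qquad
H_{ij}=\frac{s_{ij}+s_{ji}}2-\theta(C_i',C_j')_h+\ii\,\frac{s_{ij}-s_{ji}}2 .
\]
We show that $H$ is positive definite, uniformly in $N$. As $\|v'\|_0^2\lesssim\sum|\delta_j|^2$ and $Q(\bar v)=-Q(v)$, both claims then follow with $Z=0$.

We have $(C_j'',1)_h=0$ for $p+1<j<n-p$. Hence $H$ is invariant under reversal of the indices, and outside its two corner blocks of order $p+1$ it is real with $H_{ij}=0$ for $|i-j|>3$. There it is a Toeplitz matrix, apart from $H_{p-1,p+2}$ and its mirror images. In units of $10^{-4}$, all entries outside the corner blocks satisfy
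\[
\begin{array}{c|cccc}
&H_{ii}&|H_{i,i\pm1}|&|H_{i,i\pm2}|&|H_{i,i\pm3}|\\\hline
p=4&>984&<66&<94&<1\\
p=5&>703&<216&<85&<2
\end{array}
\]
In the same units, and with an error of modulus less than $1$ in each entry, the upper triangles of the leading blocks for $p=4$ and $p=5$ are
\[
\begin{pmatrix}
12661&1643+494\ii&202-107\ii&-100-128\ii&39+39\ii\\
&1497&549-107\ii&36-197\ii&38+39\ii\\
&&468&-35+93\ii&160+29\ii\\
&&&1144&79+7\ii\\
&&&&985
\end{pmatrix},
\]
\[
\begin{pmatrix}
14352&3028+1046\ii&624+206\ii&33-8\ii&-68-69\ii&54+54\ii\\
&2146&783+99\ii&152-16\ii&-60-67\ii&54+54\ii\\
&&948&486-46\ii&67-96\ii&52+55\ii\\
&&&420&201+71\ii&159+43\ii\\
&&&&853&241+12\ii\\
&&&&&706
\end{pmatrix}.
\]
Apply $2|H_{ij}\delta_i\delta_j|\le|H_{ij}|(|\delta_i|^2+|\delta_j|^2)$ to each off-diagonal pair outside the corner blocks. The diagonal entries outside the blocks remain above $984-322$ and $703-606$, respectively. This step and the rounding together lower the displayed matrices by at most $\operatorname{diag}(5,5,6,100,166)$ and $\operatorname{diag}(6,6,6,8,93,309)$. We subtract slightly larger diagonal matrices and carry out Gaussian elimination:
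\[
\begin{array}{c|l|l}
&\text{diagonal subtracted}&\text{lower bounds for the pivots}\\\hline
p=4&20,20,20,110,180&12600,\ 1240,\ 210,\ 840,\ 660\\
p=5&10,10,10,10,100,310&14300,\ 1400,\ 600,\ 100,\ 400,\ 140
\end{array}
\]
All pivots are positive, which completes the proof.
\end{proof}

For $u\in C^2[0,1]$, let $\Pi u$ be the spline of degree $p$ with
\begin{equation}\label{Pi}
(\Pi u)''(\xi_j)=u''(\xi_j),\quad1\le j\le n-1,\qquad\Pi u=u\ \text{ at }0\text{ and }1 .
\end{equation}
This projection takes the place of the Jacobi projection of \cite{CJZ}.

\begin{proposition}\label{proj}
The projection $\Pi$ is well defined, and the following hold.
\begin{enumerate}
\item Boundedness: $\|\Pi u\|_{2,\infty}\lesssim\|u\|_{2,\infty}$.
\item Equivalence of norms: $\|v\|_0\sim\|v\|_h$ and $\|v''\|_0\sim\|v''\|_h$ for $v\in S$.
\item Gain of one order for even $p$: $\|u-\Pi u\|_{1,\infty}\lesssim h^p\|u\|_{p+2,\infty}$.
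\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ denote interpolation at $\xi_1,\dots,\xi_{n-1}$ by splines of degree $p-2$. Its B-spline matrix is banded and nonnegative, with row sums $1$. Its diagonal entries take the values $1$ for $p=2$; $\frac23,1$ for $p=3$; $\frac9{16},\frac{21}{32},\frac34$ for $p=4$; and $0.512,0.558,0.588,\frac23$ for $p=5$. All exceed $\frac12$. By the Neumann series, the inverse exists and its entries decay geometrically away from the diagonal, so it is uniformly bounded in every $\ell^q$. Since $(\Pi u)''=Iu''$, this proves 1 and the second equivalence in 2.

By Proposition \ref{key} and the inverse inequality, $\|v'\|_0^2\lesssim\|v''\|_h\|v\|_h\lesssim h^{-1}\|v'\|_0\|v\|_h$. Thus $\|v\|_0\lesssim\|v\|_h+h\|v'\|_0\lesssim\|v\|_h$.

To prove 3, let $\|u\|_{p+2,\infty}=1$ and $g=u''$. Since $(u-\Pi u)'$ has a zero, it suffices to show that $\int_x^y(g-Ig)=O(h^p)$ for all $x,y$. For $p=2$, we have $g-Ig=O(h)$, and its integral over each element is $O(h^3)$. For $p=4$, extend $g$ to $\mathbb R$ and put
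\[
\tilde g=\sum_j\bigl(g-\tfrac{h^2}8g''\bigr)(m_j)\,\beta_j,
\]
where $\beta_j$ is the uniform quadratic B-spline centered at the midpoint $m_j$. This operator reproduces quadratics, and for cubic $g$ its error is odd about each midpoint. Hence $g-\tilde g$ is $O(h^3)$ everywhere, is $O(h^4)$ at midpoints, and has integral $O(h^5)$ over each element. Only four collocation points are not midpoints, so
\[
\|Ig-\tilde g\|_{0,1}\lesssim h\sum_j|(g-\tilde g)(\xi_j)|\lesssim h^4 .
\]
The claim follows.
\end{proof}

\section{Stability and superconvergence}

We first pass from Proposition \ref{key} to a discrete Miranda--Talenti inequality.

\begin{lemma}\label{MT}
For real $v\in V_h$ and $i\ne j$,
\[
(\partial_i^2v,\partial_j^2v)_h\ge\theta^2\|\partial_i\partial_jv\|_h^2 .
\]
\end{lemma}
\begin{proof}
Fixing the other variables at collocation points, we may take $d=2$. Identify the forms $P,G,E,Z$ with their real symmetric matrices. In a Kronecker product, the two factors refer to the two directions. The matrix of $-(v'',z)_h$ is $P+K$ with $K$ real and skew-symmetric. If $\mathbf c$ is the coefficient vector of $v$, then
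\[
(\partial_1^2v,\partial_2^2v)_h=\mathbf c^T\bigl((P+K)\otimes(P-K)\bigr)\mathbf c=\mathbf c^T(P\otimes P-K\otimes K)\mathbf c .
\]
By \eqref{Z}, the Hermitian matrix $E+Z+\ii K$ is positive semidefinite. So is the real part of $(E+Z+\ii K)\otimes(E+Z+\ii K)$. Using the other two inequalities in \eqref{Z}, we get
\begin{align*}
K\otimes K&\le(E+Z)\otimes(E+Z)\le E\otimes E+\tfrac52(E\otimes Z+Z\otimes E)\\
&\le E\otimes E+\theta(E\otimes G+G\otimes E)=P\otimes P-\theta^2G\otimes G .
\end{align*}
Since $\mathbf c^T(G\otimes G)\mathbf c=\|\partial_1\partial_2v\|_h^2$, the lemma follows.
\end{proof}

Our condition on the coefficients is
\begin{equation}\label{angle}
\sum_{i<j}\frac{a_{ij}(x)^2}{a_{ii}(x)a_{jj}(x)}<\frac{d}{2(d-1)}\,\theta^2 .
\end{equation}
For $d=2$ and $p=2,3$ it is just ellipticity. For $d=2$ and $p=4,5$ it holds if the angle between the parametric lines lies in $[30^\circ,150^\circ]$.

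\begin{theorem}\label{thm:stab}
Suppose that either
\begin{enumerate}
\item $p=2$, the knots are quasi-uniform, and \eqref{angle} holds on $\bar\Omega$; or
\item $2\le p\le5$, the knots are uniform, and \eqref{angle} holds on $\partial\Omega$.
\end{enumerate}
Then, for sufficiently small $h$, the estimate \eqref{stab} holds and \eqref{col} has a unique solution.
\end{theorem}

\begin{proof}
Integration by parts gives $(\partial_i^2v,\partial_j^2v)=\|\partial_i\partial_jv\|_0^2$ on $V_h$. With the Poincar\'e inequality and Proposition \ref{proj}, applied in each variable, this yields
\begin{equation}\label{pure}
\|v\|_2\lesssim\sum_i\|\partial_i^2v\|_h,\qquad v\in V_h .
\end{equation}

{\bf Step 1: Frozen coefficients.} Fix $x_0\in\bar\Omega$. In this step $a_{ij}=a_{ij}(x_0)$ and $L_0=-\sum a_{ij}\partial_i\partial_j$. We claim that
\begin{equation}\label{frozen}
\|v\|_2\lesssim\|L_0v\|_h
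\end{equation}
for all $v\in V_h$ supported in a fixed small neighborhood of $x_0$.

Suppose first that \eqref{angle} holds at $x_0$. We test with $-T$, where $T=\sum_iT_i$ and $T_i=a_{ii}\partial_i^2v$. By Lemma \ref{MT} and the inequality $\|T\|_h^2\le d\sum_i\|T_i\|_h^2$,
\[
\theta^2\sum_{i<j}a_{ii}a_{jj}\|\partial_i\partial_jv\|_h^2\le\sum_{i<j}(T_i,T_j)_h\le\frac{d-1}{2d}\|T\|_h^2 .
\]
The Cauchy--Schwarz inequality and \eqref{angle} then give $\|2\sum_{i<j}a_{ij}\partial_i\partial_jv\|_h\le\kappa\|T\|_h$ with $\kappa<1$. Hence $(L_0v,-T)_h\ge(1-\kappa)\|T\|_h^2$. Lemma \ref{MT} also gives $\sum_i\|T_i\|_h^2\le\|T\|_h^2$, so \eqref{frozen} follows from \eqref{pure}.

In the remaining case $x_0$ is an interior point and the knots are uniform, with spacings $h_i$. Then the values of $\partial^\alpha v$ on $X_h$ are discrete convolutions of the coefficients of $v$. For unit spacing in one variable, denote the symbols of $v$, $v'$ and $-v''$ by $m_0(\vartheta)$, $\ii m_1(\vartheta)$ and $m_2(\vartheta)$ (cf.\ \cite{Donatelli}). With $\sigma=2-2\cos\vartheta$ they are
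\[
\begin{array}{c|c|c|c|c}
p&m_0&m_1/\sin\vartheta&m_2/\sigma&m_0m_2-m_1^2\\\hline
2&1-\sigma/8&1&1&\sigma^2/8\\
3&1-\sigma/6&1&1&\sigma^2/12\\
4&1-5\sigma/24+\sigma^2/384&1-\sigma/24&1-\sigma/8&\sigma^3(56+\sigma)/9216\\
5&1-\sigma/4+\sigma^2/120&1-\sigma/12&1-\sigma/6&\sigma^3(4+\sigma)/2880
\end{array}
\]
In particular $m_0>0$. Put $\mu_i=h_i^{-1}(m_1/m_0)(\vartheta_i)$ and $\nu_i=h_i^{-2}(m_2/m_0)(\vartheta_i)$, so that $\nu_i\ge\mu_i^2$. After division by $\prod_km_0(\vartheta_k)$, the symbol of $-\partial_i^2$ is $\nu_i$ and that of $L_0$ is
\[
\sum_{i,j}a_{ij}\mu_i\mu_j+\sum_ia_{ii}(\nu_i-\mu_i^2)\gtrsim\sum_i\nu_i .
\]
Parseval's identity and \eqref{pure} give \eqref{frozen}.

{\bf Step 2: Variable coefficients.} Shrink each neighborhood until the oscillation of $a_{ij}$ can be absorbed in \eqref{frozen}. Choose a finite subcover of $\bar\Omega$ and a subordinate smooth partition of unity $\{\chi_k\}$. Then $v=\sum_k\chi_k\star v$, and for small $h$ each term is supported in its neighborhood. By Lemma \ref{cut} and the inverse inequality,
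\begin{equation}\label{garding}
\|v\|_2\lesssim\sum_k\Bigl\|\sum_{i,j}a_{ij}\partial_i\partial_j(\chi_k\star v)\Bigr\|_h\lesssim\|Lv\|_h+\|v\|_1 .
\end{equation}

{\bf Step 3: Removal of the lower-order term.} If \eqref{stab} fails, there are meshes with $h\to0$ and $v_h\in V_h$ such that $\|v_h\|_2=1$ and $\|Lv_h\|_h\to0$. A subsequence converges to some $v\in H^2\cap H^1_0$, weakly in $H^2$ and strongly in $H^1$. By \eqref{garding}, $v\ne0$. We obtain a contradiction by showing that $Lv=0$.

Let $\varphi$ be smooth with compact support. In one variable, our rule is a Riemann sum on the support of $\varphi$, so
\[
|(g,\varphi)_h-(g,\varphi)|\lesssim h\|g\|_1 .
\]
If $g$ is a spline of degree $p-1$ or $p-2$, the bound improves to $h\|g\|_0$. Indeed, the rule integrates exactly each B-spline of these degrees that meets the support of $\varphi$, so the error for its product with $\varphi$ is $O(h^2)$.

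For $|\alpha|\le2$, use the improved bound in the variables with $\alpha_i>0$, integrate by parts in those variables, and use the first bound in the others. This gives
\[
(\partial^\alpha v_h,\varphi)_h=(-1)^{|\alpha|}(v_h,\partial^\alpha\varphi)+O(h)\longrightarrow(\partial^\alpha v,\varphi).
\]
The limit extends by density to Riemann integrable $\varphi$ with compact support, because $\|\varphi\|_h\to\|\varphi\|_0$ for such functions and $\|\partial^\alpha v_h\|_h\lesssim1$. We may thus include the coefficients of $L$ in $\varphi$, and we find $(Lv,\varphi)=\lim(Lv_h,\varphi)_h=0$. This proves \eqref{stab}. Unique solvability follows because the system is square.
\end{proof}

We now turn to the error. Let $\Pi_i$ be the projection \eqref{Pi} in the variable $x_i$, and put
\[
u_I=\Pi_1\cdots\Pi_du\in V_h,\qquad\|u\|_*=\max_{\alpha_1,\dots,\alpha_d\le p+2}\|\partial^\alpha u\|_{0,\infty}.
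\]

\begin{theorem}\label{thm:err}
Under the assumptions of Theorem \ref{thm:stab}, let $u\in W^{p+1,\infty}(\Omega)$ satisfy \eqref{pde} pointwise and let $u_h$ solve \eqref{col}. Then the following hold.
\begin{enumerate}
\item Optimal order in $H^2$:
\[
\|u-u_h\|_2\lesssim h^{p-1}\|u\|_{p+1,\infty}.
\]
\item Supercloseness and optimal order in $H^1$, for even $p$:
\[
\|u_h-u_I\|_2+\|u-u_h\|_1\lesssim h^p\|u\|_* .
\]
\item Superconvergence of the Hessian at the collocation points, for even $p$:
\[
\|\partial_i\partial_j(u-u_h)\|_h\lesssim h^p\|u\|_*,\qquad1\le i,j\le d .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{stab} and \eqref{col},
\begin{equation}\label{cea}
\|u_h-v\|_2\lesssim\|L(u-v)\|_h,\qquad\forall v\in V_h .
\end{equation}
A standard quasi-interpolant $v\in V_h$ satisfies $\|u-v\|_{2,\infty}\lesssim h^{p-1}\|u\|_{p+1,\infty}$ (see, e.g., \cite[Ch.~12]{Schumaker}). This proves 1.

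For even $p$, write
\[
u-u_I=\sum_{k=1}^d\Pi_1\cdots\Pi_{k-1}(1-\Pi_k)u
\]
and apply $\partial^\alpha$ with $|\alpha|\le2$. If $\alpha_k\le1$, the $k$-th term is $O(h^p\|u\|_*)$ everywhere, by Proposition \ref{proj}. If $\alpha_k=2$, it vanishes on $X_h$ by \eqref{Pi}. Hence
\[
\|u-u_I\|_{1,\infty}+\|\partial^\alpha(u-u_I)\|_h\lesssim h^p\|u\|_* .
\]
Now 2 and 3 follow from \eqref{cea} with $v=u_I$ and the triangle inequality.
\end{proof}

\begin{remark}
Theorem \ref{thm:err} gives all the orders reported for Greville collocation in \cite[Table 1]{MST}, for $p\le5$. We do not claim that $\theta=0.87$ is the best constant for $p=4,5$, or that \eqref{angle} is necessary.
\end{remark}

\section{Instability on non-uniform knots}

In this section $p\ge3$ is arbitrary. We construct periodic knots and a bounded oscillating spline that satisfies the homogeneous collocation equations. We first study knots of multiplicity $p-1$, where everything is explicit, and then separate the knots.

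Put $q=p-1$ and
\[
x_j=-1+\frac{2j}p\quad(1\le j\le q),\qquad\omega(x)=\prod_{j=1}^q(x-x_j).
\]
The first lemma compares the lobes of $\omega$, as in Steffensen's classical treatment of the Newton--Cotes remainder.

\begin{lemma}\label{zero}
The function $\hat\omega(\eta)=\int_{-1}^1\omega(x)e^{-\ii\eta x}\,dx$ has a zero in $(0,3\pi/2)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{J}
J(\eta):=\int_0^1\omega(x)\cos(\eta(1-x))\,dx>0\qquad\text{if }\ 0\le a:=\frac{2\eta}p\le\frac{3\pi}4 .
\end{equation}
With $x=1-2t/p$, the polynomial $\omega$ is a positive multiple of $\varpi(t)=\prod_{j=1}^q(j-t)$. Let $I_0=\int_0^1\varpi$. Since $\varpi(t)/(1-t)$ is positive and decreasing on $[0,1]$, Chebyshev's integral inequality with weight $1-t$ gives
\[
\int_0^1t\varpi\le\frac{I_0}3,\qquad\int_0^1t^2\varpi\le\frac{I_0}6 .
\]
Moreover, $\varpi(t+1)=-t\varpi(t)/(q-t)$. Hence $\int_1^2|\varpi|\le I_0/(3(q-1))$, and $|\varpi(t+1)|\le|\varpi(t)|$ for $0\le t\le p/2-1$. The interval $[1,p/2]$ has length at most $q-1$, so $\int_1^{p/2}|\varpi|\le I_0/3$. Therefore
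\[
\int_0^{p/2}\varpi(t)\cos(at)\,dt\ge I_0\Bigl(1-\frac{a^2}{12}-\frac13\Bigr)>0,
\]
which is \eqref{J}.

If $p$ is odd, then $\omega$ is even and $\hat\omega/2$ is real. Its values at $0$ and $\pi$ are $J(0)>0$ and $-J(\pi)<0$. If $p\ge4$ is even, then $\omega$ is odd and $\ii\hat\omega/2$ is real. Its values at $\pi/2$ and $3\pi/2$ are $J(\pi/2)>0$ and $-J(3\pi/2)<0$.
\end{proof}

For small $\delta\ge0$ consider the $2$-periodic knot sequence
\[
\Xi_\delta=\{2k+1+\delta(j-p/2):\ k\in\mathbb Z,\ 1\le j\le q\}.
\]
Its knots are simple for $\delta>0$. For $\delta=0$ its splines are the $C^1$ piecewise polynomials with breakpoints at the odd integers. The Greville points in $(-1,1)$ are $\xi_j=x_j+O(\delta)$, $1\le j\le q$. Let $B_j$ be the corresponding B-splines, and for $\eta>0$, $\phi\in\mathbb R$, $\varepsilon\ge0$ put
\[
U_j(x)=\sum_{k\in\mathbb Z}e^{2\ii k\phi}B_j(x-2k),\qquad\cL=\Bigl(\frac d{dx}-\ii\eta\Bigr)^2-\varepsilon,
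\]
\[
D(\eta,\phi;\varepsilon,\delta)=\det\bigl(\cL U_j(\xi_i)\bigr)_{i,j=1}^q .
\]
The $U_j$ form a basis of the splines with $U(x+2)=e^{2\ii\phi}U(x)$. The map $U\mapsto U^*:=\overline{U(-\cdot)}$ commutes with $\cL$, and $U_j^*=U_{p-j}$, $\xi_{p-i}=-\xi_i$. Hence $D$ is real. It is continuous up to $\delta=0$, because the $\xi_i$ stay away from the knots.

\begin{lemma}\label{sign}
The function $D(\eta,\phi;0,0)$ takes both signs on $(0,\infty)\times\mathbb R$.
\end{lemma}
\begin{proof}
Let $\varepsilon=\delta=0$. Then $\cL$ is a bijection on the space $\mathbb P_p$ of polynomials of degree at most $p$.

{\bf Step 1: Reduction to a determinant of order two.} For $U\in\mathbb P_p$ put $\dot U=U'-\ii\eta U$ and
\[
T_1U=\bigl(\cL U(x_j)\bigr)_{j=1}^q,\qquad
T_2U=\bigl(e^{-\ii\phi}U(1)-e^{\ii\phi}U(-1),\ e^{-\ii\phi}\dot U(1)-e^{\ii\phi}\dot U(-1)\bigr).
\]
If $\cL U=r$, then $\dot U=-\sum_k(\ii\eta)^{-k-1}r^{(k)}$ and $U=\sum_k(k+1)(\ii\eta)^{-k-2}r^{(k)}$. Define
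\[
A_r(\eta)=e^{-\ii\eta}\sum_{k\ge0}(\ii\eta)^{-k-1}r^{(k)}(1).
\]
With primes on $A_r$ denoting derivatives in $\eta$, we have
\begin{equation}\label{Ar}
e^{-\ii\eta}\dot U(1)=-A_r,\qquad e^{-\ii\eta}U(1)=\ii A_r'-A_r,\qquad A_r'=A_{-\ii xr}.
\end{equation}
The kernel of $T_1$ is spanned by $\cL^{-1}r_1$ and $\cL^{-1}r_2$, where $r_1=\ii^q\omega$ and $r_2=-\ii xr_1$. Both functions satisfy $U^*=U$, and for such $U$,
\[
T_2U=\bigl(2\ii\im(e^{-\ii\phi}U(1)),\ 2\re(e^{-\ii\phi}\dot U(1))\bigr).
\]
Let $A=A_{r_1}$ and $z=e^{\ii(\eta-\phi)}$. By \eqref{Ar}, the determinant of $T_2$ on this kernel is a nonzero constant times the real analytic function
\begin{equation}\label{Delta}
\Delta(\eta,\phi)=\re(zA)\im\bigl(z(\ii A''-A')\bigr)-\re(zA')\im\bigl(z(\ii A'-A)\bigr).
\end{equation}

Now consider two bases of $\mathbb P_p$, both continuous in $(\eta,\phi)$. The first consists of $\cL^{-1}x^k$, $0\le k<q$, and $\cL^{-1}r_1,\cL^{-1}r_2$. The second consists of the restrictions of $U_1,\dots,U_q$ to $[-1,1]$, which span $\ker T_2$, and $(1+x)^p,(1-x)^p$, on whose span $T_2$ is invertible. In each basis the matrix of $(T_1,T_2)$ is block triangular. Comparing the determinants gives $D=c\Delta$ with $c$ continuous and nowhere zero. We show below that $\Delta$ takes both signs. Then $\Delta\ne0$ on a dense set, so $c$ is real and of constant sign, and the lemma follows.

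{\bf Step 2: The phase of $A$.} Let $c_k$ be the $k$-th elementary symmetric mean of the positive numbers $1-x_j$, with $c_k=0$ for $k>q$. Then
\[
A=-\ii\,q!\,\eta^{-p}e^{-\ii\eta}R(\ii\eta),\qquad R(s)=\sum_{k=0}^q\frac{c_k}{k!}s^k,\qquad c_0=c_1=1,\quad c_2=1-\frac1{3p}.
\]
(Up to scaling, $R$ is the numerator of the stability function of the Runge--Kutta collocation method with nodes $x_j$.) Let $[0,\eta_*)$ be the maximal interval on which $R(\ii\eta)\ne0$. Let $\Theta(\eta)$ be the continuous argument of $R(\ii\eta)$ there, with $\Theta(0)=0$, and put
\[
\psi=\eta-\Theta,\qquad\lambda=(\log|A|)'',\qquad\text{so that }\ A=-\ii|A|e^{-\ii\psi}.
\]
Write $zA=|A|e^{\ii\gamma}$. As $\phi$ varies, $\gamma$ takes every value. Substitution in \eqref{Delta} gives
\begin{equation}\label{polar}
\Delta=|A|^2\bigl(\psi'(1-\psi')+\lambda\cos^2\gamma+\psi''\sin\gamma\cos\gamma\bigr).
\end{equation}
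Since $\lambda=p\eta^{-2}+O(1)$ as $\eta\to0$, we have $\Delta>0$ for small $\eta$ and $\gamma=0$.

{\bf Step 3: A negative value.} Suppose that $\Delta\ge0$ everywhere. Taking $\gamma=\pi/2$ and $\gamma=0$ in \eqref{polar}, we get
\[
0\le\psi'\le1,\qquad\lambda\ge-\tfrac14\qquad\text{on }(0,\eta_*).
\]
The second inequality prevents $\log|A|$ from tending to $-\infty$ at a finite point, so $\eta_*=\infty$. By the first, $\psi$ and $\Theta$ are nondecreasing. Also $\psi$ is analytic, and it is not constant because $\Theta$ is bounded. Hence $\psi>0$ on $(0,\infty)$.

Let $\eta_0=2/\sqrt{c_2}$, so that $\eta_0^2\le9/2$. By Maclaurin's inequalities, the $c_k$ are nonincreasing and $c_4\le c_2^2$. The terms of the alternating sum $\re R(\ii\eta_0)$ thus decrease in modulus from the second one on, and
\[
\re R(\ii\eta_0)\le1-\frac{c_2\eta_0^2}2+\frac{c_2^2\eta_0^4}{24}=-\frac13 .
\]
Therefore $\Theta(3\pi/2)\ge\Theta(\eta_0)>\pi/2$, and $0<\psi<\pi$ on $(0,3\pi/2]$. For $U=\cL^{-1}r_1$ we have $(e^{-\ii\eta x}\dot U)'=e^{-\ii\eta x}r_1$ and $\dot U(-1)=-\overline{\dot U(1)}$. By \eqref{Ar},
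\[
\ii^q\hat\omega(\eta)=-2\re A=2|A|\sin\psi>0,\qquad0<\eta\le3\pi/2 .
\]
This contradicts Lemma \ref{zero}.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $p\ge3$ and $d\ge2$. There are an elliptic operator $L=-\sum a_{ij}\partial_i\partial_j$ with constant coefficients and a quasi-uniform sequence of meshes, with simple interior knots and $h\to0$, for which the following hold.
\begin{enumerate}
\item Instability: there are $v_h\in V_h$ with $\|v_h\|_2=1$ and $\max_{\xi\in X_h}|Lv_h(\xi)|\lesssim h$.
\item Divergence: either \eqref{col} is singular for infinitely many of these meshes, or for every integer $k\ge2$ there is $u\in C^k(\bar\Omega)$, vanishing on $\partial\Omega$, such that the solutions of \eqref{col} with $f=Lu$ satisfy
\[
\limsup_{h\to0}h^{2-k}\|u-u_h\|_2=\infty .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{sign} and continuity, we can fix small $\varepsilon>0$ and $\delta>0$ for which $D(\cdot,\cdot;\varepsilon,\delta)$ takes both signs. It then vanishes at some $(\eta,\phi)$. So there is a spline $U\ne0$ on $\Xi_\delta$ with $U(x+2)=e^{2\ii\phi}U(x)$ and
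\begin{equation}\label{bloch}
U''-2\ii\eta U'-(\eta^2+\varepsilon)U=0\quad\text{at all Greville points of }\Xi_\delta .
\end{equation}

In the second direction we use uniform knots. Let $\beta$ be the centered cardinal B-spline of degree $p$, and let $Y(y)=\sum_ke^{\ii k\vartheta}\beta(y-k)$. The Greville points are the integers. At these points $Y'=\ii\mu Y$ and $Y''=-\nu Y$, where $\mu$ and $\nu$ are real because $\beta$ is even. Polynomial reproduction gives $\mu=\vartheta+O(\vartheta^3)$ and $\nu=\vartheta^2+O(\vartheta^4)$. Put
\[
a_{12}=-\frac\eta\mu,\qquad a_{22}=\frac{\eta^2+\varepsilon}\nu,\qquad
L=-\Bigl(\partial_1^2+2a_{12}\partial_1\partial_2+a_{22}\partial_2^2+\sum_{i\ge3}\partial_i^2\Bigr).
\]
As $\vartheta\to0$, the ratio $a_{12}^2/a_{22}$ tends to $\eta^2/(\eta^2+\varepsilon)<1$. Fix $\vartheta>0$ so small that $L$ is elliptic.

For a large integer $M$, take the interior knots $(t+1)/(2M)$, $t\in\Xi_\delta\cap(0,2M-2)$, in the first direction, and uniform knots of spacing $1/(2M)$ in the others. These meshes are quasi-uniform with $h\sim1/M$. For $(s_1,\dots,s_d)\in\Omega$ let
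\[
w(s_1,\dots,s_d)=U(2Ms_1-1)\,Y\bigl(2Ms_2+\tfrac{p+1}2\bigr).
\]
Outside a boundary layer of width $O(h)$, the function $w$ is a spline on this mesh, and $Lw=0$ on $X_h$ by \eqref{bloch}. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on a ball. Then $\chi\star w\in V_h$, and Lemma \ref{cut} gives
\[
\max_{X_h}|L(\chi\star w)|\lesssim\|w\|_{1,\infty}\lesssim h^{-1}.
\]
On a smaller ball $\chi\star w=w$. Since $|U|$ and $|Y''|$ are periodic and not identically zero, $\|\partial_2^2(\chi\star w)\|_0\gtrsim h^{-2}$. Normalizing the real or the imaginary part proves 1.

For 2, suppose that \eqref{col} is nonsingular for all large $M$. The points of $X_h$ lie at distance $\gtrsim h$ from each other and from $\partial\Omega$. Fix a smooth function $\zeta$ with sufficiently small support and $L\zeta(0)=1$, and put
\[
u^M=h^2\sum_{\xi\in X_h}Lv_h(\xi)\,\zeta\Bigl(\frac{\cdot-\xi}h\Bigr).
\]
Then $Lu^M=Lv_h$ on $X_h$, so the collocation solution for $u^M$ is $v_h$. Moreover $\|u^M\|_{C^k}\lesssim h^{3-k}$ and $\|u^M-v_h\|_2\ge1-O(h)$. Thus the operators $u\mapsto h^{2-k}(u-u_h)$, from $\{u\in C^k(\bar\Omega):u|_{\partial\Omega}=0\}$ to $H^2(\Omega)$, have norms $\gtrsim h^{-1}$. The uniform boundedness principle completes the proof.
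\end{proof}

\begin{remark}
The operator $L$ is the pull-back of $-\Delta$ from a parallelogram, or from a parallelepiped if $d>2$. The case $k=2$ of the theorem is divergence in $H^2$, and the case $k=p+1$ is the failure of the first estimate in Theorem \ref{thm:err}.

The clustered knots do not spoil one-dimensional interpolation. For small $\delta$, the band matrix that defines $I$ on these knots is close to a block diagonal matrix with one fixed invertible block, so $I$ is uniformly bounded. The instability is caused by the mixed derivative. Our proof gives no lower bound for the angle of the parallelogram, which may be small.
\end{remark}

\section{Examples}

We give two examples that can be checked by hand.

{\it Example 1.} A quarter annulus with its usual NURBS parametrization has orthogonal parametric lines. So has the thick cylinder sector obtained by extruding it. The left side of \eqref{angle} vanishes in both cases. Hence Theorems \ref{thm:stab} and \ref{thm:err} apply to the Poisson problem on these domains for $2\le p\le5$ on uniform knots.

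{\it Example 2.} Instability does not require nearly coincident knots. Let $p=3$ and take the knots $3k\pm1$, $k\in\mathbb Z$, so that the element lengths alternate between $2$ and $1$. The Greville points are $3k\pm\frac23$. Two cubics on $[-1,1]$ and $[2,4]$ are pieces of one spline exactly when their difference lies in the span of $(x-1)^3$ and $(x-2)^3$. Equivalently, they give the same values to
\[
\Lambda_0U=(U-\tfrac1{24}U'')(\tfrac32),\qquad\Lambda_1U=(U'-\tfrac18U''')(\tfrac32).
\]
Let $U=e_0+\ii e_1x+e_2x^2+\ii e_3x^3$ on $[-1,1]$, with real $e_j$. Since $U^*=U$, it extends to a spline with $U(x+3)=e^{2\ii\phi}U(x)$ for some real $\phi$ if and only if
\[
\re\bigl(\Lambda_1U\,\overline{\Lambda_0U}\bigr)=3e_2\bigl(e_0+\tfrac{13}6e_2\bigr)+(e_1+6e_3)\bigl(\tfrac32e_1+3e_3\bigr)=0 .
\]
For $\eta=\frac14$ and $\varepsilon=0$, the equations $\cL U(\pm\frac23)=0$ read
\[
e_0=\tfrac19(6976e_3-868e_2),\qquad e_1=\tfrac{860}9e_3-16e_2 .
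\]
On this plane the quadratic form above equals $607/6$ at $(e_2,e_3)=(1,0)$ and $-298/27$ at $(12,1)$. It stays indefinite for small $\varepsilon>0$, so \eqref{bloch} has a nonzero solution on these knots. The proof of Theorem \ref{thm:neg} now applies with period $3$ in place of $2$. For the resulting two-dimensional operator, cubic collocation is unstable at mesh ratio $2:1$, and yet it is stable on uniform knots by Theorem \ref{thm:stab}.

\section{Conclusion}

In two dimensions, Greville collocation is stable for all elliptic operators and all quasi-uniform knots exactly when $p=2$. The one-dimensional theory therefore has no unconditional extension for any higher degree. On uniform knots, testing with second derivatives in a suitably weighted inner product proves stability and the observed orders for $p\le5$. No geometric restriction is needed in the plane for $p\le3$, and an explicit angle condition on the boundary suffices in the other cases.

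Two questions remain for uniform knots: whether the angle condition can be removed, and what happens for $p\ge6$. For a given higher degree, the main task in our approach is to find weights satisfying Proposition \ref{key}.

\end{document}
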